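\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\N}{{\cal N}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Ghost-Free Super Landau Models in Any Dimension}
\vskip 8mm
{\bf ABSTRACT}
\end{center}
\begin{quote}
We classify, in all dimensions, the Landau models on supermanifolds which have a worldline supercharge quadratic in the covariant momenta and whose ghosts are removed by a metric operator acting on the odd variables. Such a model is fixed by a Riemannian metric and a magnetic field. It has $\N=2$ supersymmetry exactly when the metric is K\"ahler and the field is of type $(1,1)$, and $\N=4$ exactly when this holds for a hyperk\"ahler triple. For $\N\geq5$ the metric is flat and the field is constant, and we find the largest $\N$ in each dimension. All these supersymmetries close off shell. In particular we obtain curved $\N=4$ super Landau models, for instance on Taub--NUT space. We also determine all two-dimensional models with odd super-isometries; they include a curved family depending on an arbitrary function. The spectrum on $\CP^n$ is found for every $n$ and every monopole charge.
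\end{quote}

\section{Introduction}
In the Landau model (LM) \cite{Landau}, a charge moves on a plane in a constant magnetic field. Its superplane extension \cite{IMT} has odd coordinates with second-order kinetic terms, and these produce states of negative norm \cite{VP}. It was shown in \cite{CIMT} that a metric operator makes all norms positive, and that the resulting system has worldline $\N=2$ supersymmetry (see also \cite{Hasebe}).

Using the superfields of \cite{I}, Beylin, Curtright, Ivanov and Mezincescu \cite{BCIM} extended both properties to an arbitrary metric and magnetic field on a surface, and solved the model on $\CP^1$. They posed two problems: to find out whether special potentials admit super-isometries, and to construct models with $\N=4$ and higher $\N$. Bychkov and Ivanov \cite{BI} then constructed $\N=4$ models on $\mathbb{R}^4$ with a self-dual field. For the multiplets they used, the target metric turned out to be flat. To our knowledge these two papers are the furthest the subject has been taken.

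One is thus led to ask which super LMs are both supersymmetric and free of ghosts. We answer this question in every dimension and for every $\N$. We retain two features of the models of \cite{CIMT,BCIM}: the supercharge is quadratic in the covariant momenta, and the metric operator contains no derivatives along the even coordinates. No ansatz is made for the supermetric or for the gauge field. We also solve both problems of \cite{BCIM}.

Several of our tools are known. The identification of half-densities on an odd symplectic manifold with differential forms is explained in \cite{Kh}. The gauge field singled out by positivity has Rothstein's two-form \cite{Roth} as its curvature. The link between extended supersymmetry and parallel complex structures is familiar from ordinary sigma models and Dirac operators \cite{AGF,KLW}. The odd vector field of Section 5 is Witten's equivariant differential \cite{W}, whose relation to even and odd symplectic structures was studied by Nersessian \cite{Ner}. What is new is the classification of super LMs, the curved $\N=4$ and higher $\N$ models that it contains, and the determination of the super-isometries.

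In Section 2 we reduce the general supersymmetric model to a single $\N=1$ superfield action. In Section 3 we quantize it and prove that positivity fixes its entire dependence on the odd coordinates. In Section 4 we find all additional supersymmetries and realize them off shell. Section 5 treats odd super-isometries. In Section 6 we identify the ground states of the K\"ahler models and solve the $\CP^n$ model. Section 7 contains a summary and the questions left open.

\section{Worldline $\N=1$ supersymmetry in general form}
A super LM is given by a non-degenerate supermetric $\mathsf g$ and an abelian gauge field ${\cal A}$ on a real supermanifold with coordinates $Z^M$. Its Hamiltonian is $H=\frac12\mathsf g^{MN}{\cal P}_N{\cal P}_M$, where ${\cal P}_M=P_M-{\cal A}_M$. We assume that there is a real odd charge
\be
Q=\tfrac12 S^{MN}(Z)\,{\cal P}_N{\cal P}_M
\ee
whose Poisson bracket with itself is a non-zero multiple of $H$. The supercharges of \cite{CIMT,BCIM,BI} are of this kind.

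The bracket $\{Q,Q\}$ has a part cubic in ${\cal P}$ and a part quadratic in ${\cal P}$. The cubic part does not involve ${\cal A}$, and its vanishing is the Jacobi identity for the odd bracket defined by $S$. The quadratic part gives $\mathsf g^{-1}\propto S{\cal F}S$, with ${\cal F}=d{\cal A}$. Hence $S$ and ${\cal F}$ are invertible, and the target is an odd symplectic manifold. By Schwarz's theorem \cite{Sch}, every such manifold is isomorphic to the odd cotangent bundle $\Pi T^*M$ of its body $M$. Since ${\cal F}$ restricts to a non-degenerate form on $M$, the body is oriented and of even dimension $2n$. We take it to be connected.

Let $(x^\mu,\psi_\mu)$ be the standard coordinates on $\Pi T^*M$. We write $\partial^\mu$ for the left derivative with respect to $\psi_\mu$, and complex conjugation reverses the order of factors. The general gauge coupling is
\be\label{A}
\dot Z^M{\cal A}_M=\dot x^\mu a_\mu(x,\psi)+i\dot\psi_\mu\, b^\mu(x,\psi),
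\ee
with $a_\mu$ real and even, and $b^\mu$ real and odd. We put $A_\mu=a_\mu(x,0)$ and $F=dA$.

Every such ${\cal A}$ gives a supersymmetric model. Introduce
\be
X^\mu=x^\mu-i\theta\chi^\mu,\qquad \Psi_\mu=\psi_\mu+\theta h_\mu,\qquad D=\partial_\theta-2i\theta\partial_t,
\ee
so that $D^2=-2i\partial_t$, and take, with $Z=(X,\Psi)$,
\be\label{action}
L=\tfrac i2\,D\Big[DX^\mu D\Psi_\mu+DZ^M{\cal A}_M(Z)\Big]\Big|_{\theta=0}.
\ee
This is invariant under changes of coordinates on $M$. In components,
\begin{align}
L&=\dot x^\mu(h_\mu+a_\mu)+i(\chi^\mu-b^\mu)\dot\psi_\mu-H,\label{L1}\\
H&=\tfrac12h_\mu h_\nu\,\partial^\mu b^\nu-\tfrac i2\chi^\mu h_\nu\,(\partial_\mu b^\nu+i\partial^\nu a_\mu)+\tfrac i2\chi^\mu\chi^\nu\partial_\mu a_\nu .\label{H1}
\end{align}
Thus $h_\mu$ and $\chi^\mu$ are the covariant momenta. The supercharge is $Q=h_\mu\chi^\mu$, which is the form taken by $\frac12S{\cal P}{\cal P}$ in these coordinates. So \p{action} contains all the models under consideration. It also makes sense when $F$ is degenerate, and we allow this unless stated otherwise.

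Two choices of ${\cal A}$ will be important. The first uses a Riemannian metric $g$ on $M$ and its Levi-Civita connection:
\be\label{LC}
b^\mu=\psi^\mu\equiv g^{\mu\nu}\psi_\nu,\qquad a_\sigma=A_\sigma-i\Gamma^\lambda_{\sigma\mu}\psi_\lambda\psi^\mu .
\ee
Then \p{A} equals $A_\mu\dot x^\mu+i\nabla\psi_\mu\,\psi^\mu$, where $\nabla\psi$ is the covariant time derivative. Our curvature convention is $R^\lambda{}_{\sigma\mu\nu}=\partial_\mu\Gamma^\lambda_{\nu\sigma}-\dots$. At the origin of normal coordinates \p{H1} becomes
\be
H=\tfrac12h_\mu h^\mu+\tfrac i4B_{\mu\nu}\chi^\mu\chi^\nu,\qquad B_{\mu\nu}=F_{\mu\nu}-iR_{\lambda\sigma\mu\nu}\psi^\lambda\psi^\sigma .
\ee
Where $F$ is invertible, the auxiliary fields there are $h=\dot x$ and $\chi=2B^{-1}\nabla\psi$. Eliminating them gives the covariant Lagrangian
\be\label{L2}
L=\tfrac12g_{\mu\nu}\dot x^\mu\dot x^\nu-i(B^{-1})^{\mu\nu}\nabla\psi_\mu\nabla\psi_\nu+A_\mu\dot x^\mu+i\nabla\psi_\mu\,\psi^\mu .
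\ee

The second choice is the direct extension of \cite{BCIM} to $n$ complex dimensions. Let $V^{i\bar\jmath}$ be the inverse of a Hermitian metric, treat $(z^i,\psi_i)$ as holomorphic coordinates, and set
\be\label{herm}
{\cal A}=i(\partial-\bar\partial){\cal K},\qquad {\cal K}=K(z,\bar z)+V^{i\bar\jmath}(z,\bar z)\,\psi_i\bar\psi_{\bar\jmath}.
\ee
For $n=1$ this is the model of \cite{BCIM}, with $4\rho^2=1$ in their notation. Carrying out the differentiation gives \p{LC} with $g^{i\bar\jmath}=V^{i\bar\jmath}$ and $A=i(\partial-\bar\partial)K$, except that $\Gamma$ is replaced by the Chern connection.

\section{Quantization and the metric operator}
We quantize the general model \p{L1} by
\be\label{Q}
h_\mu=-i\partial_\mu-a_\mu,\qquad \chi^\mu=\partial^\mu+b^\mu,\qquad Q=\tfrac12\{h_\mu,\chi^\mu\},\qquad H=\tfrac12Q^2 .
\ee
The wave functions are half-densities with values in the Hermitian line bundle $E$ on which $A$ is a connection. Up to a factor, $Q$ is the canonical odd Laplacian \cite{Kh}, minimally coupled to ${\cal A}$. The natural inner product is
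\be\label{Ber}
\langle f,f'\rangle=\int d^{2n}x\,d^{2n}\psi\;\bar f f',
\ee
where the phase of the measure is chosen to make it Hermitian. The operators $\psi_\mu$, $\partial^\mu$, $h_\mu$, $\chi^\mu$ and $Q$ are Hermitian for \p{Ber}, but the product is indefinite. For \p{herm} with $n=1$, this is the quantization used in Section 4 of \cite{BCIM}.

By a {\it metric operator} we mean an even operator $G$ with three properties:
\begin{itemize}
\item it acts on the $2^{2n}$ components of $f$ as a smooth matrix $G(x)$;
\item it commutes with $Q$;
\item the form $\int d^{2n}\psi\,\bar f\,Gf'$ is Hermitian and positive definite at every $x$.
\end{itemize}
A model is called {\it ghost-free} if it has a metric operator.\footnote{The identification of the target with $\Pi T^*M$ is not unique. We only ask that $G$ exist for one such identification, and we work in that one.}

We may assume $G^2=1$. Indeed, $G(x)$ is self-adjoint for the positive form, so it is diagonalizable with real non-zero eigenvalues. The matrix ${\rm sign}\,G=G|G|^{-1}$ again defines a positive form. Locally it is a contour integral of $(G-\zeta)^{-1}$, so it is smooth and commutes with every differential operator that commutes with $G$.

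\medskip
\noindent{\bf The odd components of ${\cal A}$}
\medskip

Suppose that $G$ exists. It commutes with $[Q,x^\mu]=-i\chi^\mu$, so $\chi^\mu$ is self-adjoint for the positive form. The same is then true of
\be
\{\chi^\mu,\chi^\nu\}=\partial^\mu b^\nu+\partial^\nu b^\mu=2g^{\mu\nu}(x)+\mbox{nilpotent terms},
\ee
where the last equality defines $g^{\mu\nu}$. A nilpotent self-adjoint matrix is zero, so the nilpotent terms are absent. For a real covector $\xi\neq0$, the number $g^{\mu\nu}\xi_\mu\xi_\nu$ is the square of the non-zero self-adjoint matrix $\xi_\mu\chi^\mu$. Therefore $g$ is a Riemannian metric.

Let $b^\mu_{(r)}$ be the part of $b^\mu-g^{\mu\nu}\psi_\nu$ of degree $r$ in $\psi$. We have shown that $\partial^\mu b_{(r)}^\nu=-\partial^\nu b_{(r)}^\mu$, and so
\be
\partial^\nu\big(\psi_\mu b^\mu_{(r)}\big)=b^\nu_{(r)}+\psi_\mu\partial^\mu b^\nu_{(r)}=(r+1)\,b^\nu_{(r)} .
\ee
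The function $\Lambda=-i\sum_r\psi_\mu b^\mu_{(r)}/(r+1)$ is real, even and globally defined. Conjugation by $e^{i\Lambda}$ is a gauge transformation which preserves \p{Ber} and the properties of $G$. It sends $b^\mu$ to $b^\mu-i\partial^\mu\Lambda=\psi^\mu$. In this gauge
\be\label{C}
b^\mu=\psi^\mu,\qquad a_\sigma=A_\sigma-i\Gamma^\lambda_{\sigma\mu}\psi_\lambda\psi^\mu+C_\sigma(x,\psi),
\ee
where $C_\sigma$ is even and contains only terms of degree at least two in $\psi$.

\medskip
\noindent{\bf Passing to differential forms}
\medskip

Let $e^\mu=dx^\mu\wedge$, and let $\iota_\mu$ be contraction with $\partial_\mu$. The map
\[
f(x,\psi)\mapsto f(x,\iota)\,dx^1\wedge\dots\wedge dx^{2n}
\]
identifies wave functions with $E$-valued forms. It turns $\psi_\mu$ into $\iota_\mu$ and $\partial^\mu$ into $e^\mu$. Define
\be
\gamma^\mu=e^\mu+\iota^\mu,\qquad \eta^\mu=i(e^\mu-\iota^\mu).
\ee
These obey $\{\gamma^\mu,\gamma^\nu\}=\{\eta^\mu,\eta^\nu\}=2g^{\mu\nu}$ and $\{\gamma^\mu,\eta^\nu\}=0$, and they generate all matrices on the components of $f$. In the gauge \p{C} we have $\chi^\mu=\gamma^\mu$.

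In an oriented orthonormal frame put
\be\label{G0}
G_0=\pm\, i^n\eta^1\eta^2\cdots\eta^{2n}.
\ee
Up to phases depending on the degree, this is the Hodge star. It is parallel, squares to one, commutes with $\gamma^\mu$ and anticommutes with $\eta^\mu$. In particular,
\be\label{swap}
G_0\,\iota^\mu G_0=e^\mu .
\ee

Both $\gamma$ and $\eta$ are Hermitian for the Hodge product $(\cdot,\cdot)$. Hence the two forms $(\cdot,G_0\,\cdot)$ and $\langle\cdot,\cdot\rangle$ each make $\gamma$ Hermitian and $\eta$ anti-Hermitian. By Schur's lemma their integrands are proportional at each point. Coordinates orthonormal at that point show that the factor is a fixed real number. With a suitable sign in \p{G0} and normalization of \p{Ber}, we therefore have
\be\label{hodge}
\langle f,G_0f'\rangle=(f,f').
\ee

Next we compute $Q$. The covariant derivative on $E$-valued forms is $\nabla_\sigma=\partial_\sigma-iA_\sigma-\Gamma^\lambda_{\sigma\mu}e^\mu\iota_\lambda$. For $C=0$, eq.~\p{C} gives $ih_\sigma=\nabla_\sigma+\Gamma^\lambda_{\sigma\mu}\gamma^\mu\iota_\lambda$. Put $\Gamma^\lambda=g^{\sigma\mu}\Gamma^\lambda_{\sigma\mu}$. The symmetry of $\Gamma^\lambda_{\sigma\mu}$ and the relation $[\nabla_\sigma,\gamma^\nu]=-\Gamma^\nu_{\sigma\mu}\gamma^\mu$ yield
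\be
i\gamma^\sigma h_\sigma=\gamma^\sigma\nabla_\sigma+\Gamma^\lambda\iota_\lambda,\qquad [ih_\sigma,\gamma^\sigma]=-2\Gamma^\lambda\iota_\lambda .
\ee
The terms with $\Gamma^\lambda$ cancel in the symmetric product \p{Q}. Restoring $C$,
\be\label{QC}
Q=-i\gamma^\mu\nabla_\mu-\tfrac12\{\gamma^\mu,C_\mu\}.
\ee

\medskip
\noindent{\bf The even components of ${\cal A}$}
\medskip

Since $G$ is even and commutes with all $\gamma^\mu$, it is an even polynomial in $\eta$. So it commutes with $G_0$, and $G_0G$ is an involution. By \p{hodge}, $(f,G_0Gf)=\langle f,Gf\rangle>0$ for $f\neq0$. Hence $G=G_0$.

The first term of \p{QC} commutes with $G_0$, so $T=\{\gamma^\mu,C_\mu\}$ must do so too. Every term of $C_\mu$ contains at least two contractions, and thus $T$ strictly lowers the degree of a form. By \p{swap}, $G_0TG_0$ strictly raises it. The two can be equal only if $T=0$. Finally, $\{\psi_\nu,T\}=2C_\nu$, so $C=0$. Conversely, if $C=0$, then $G_0$ commutes with $Q$ and is a metric operator by \p{hodge}. We have proved the following.

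\medskip
{\it The model \p{action} is ghost-free if and only if ${\cal A}$ is gauge equivalent to \p{LC} for some Riemannian metric $g$ and some $A$. In that gauge $G_0$ is the only metric operator with $G^2=1$, the positive product is the Hodge product, and}
\be\label{Qfinal}
Q=-i\gamma^\mu\nabla_\mu=-i(d_A-d_A^*).
\ee

In particular $H\geq0$. If $g$ is complete, $Q$ and $H$ are essentially self-adjoint on compactly supported forms, as are all powers of a Dirac-type operator \cite{Ch}. Conjugation by $i^{\rm deg}$ turns $Q$ into $d_A+d_A^*$. For compact $M$ the index theorem then gives
\be\label{index}
{\rm Tr}\,(-1)^{\rm deg}e^{-tH}=\chi(M),
\ee
the Euler number, whatever the flux. So supersymmetry is unbroken for every magnetic field when $\chi(M)\neq0$. This was observed for monopoles on $\CP^1$ in \cite{BCIM}.

For the model \p{herm}, $C_\sigma$ is the difference of the Chern and Levi-Civita connections, contracted with $-i\psi_\lambda\psi^\mu$. Both connections are metric, so $C=0$ only if they coincide. Thus {\it the model \p{herm} is ghost-free if and only if its Hermitian metric is K\"ahler}. On a surface this condition is automatic.

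A non-zero $C$ can destroy even the reality of the spectrum. Take a flat two-torus with $A=0$, $C_1=i\tau\psi_1\psi_2$ and $C_2=0$. On waves $e^{ipx^2}$, eq.~\p{QC} reads $Q=p\,e^2+(p-\frac i2\tau\sigma)\,\iota_2$, where $\sigma=[e^1,\iota_1]$ has eigenvalues $\pm1$. The energies are $\frac12p\,(p\mp\frac i2\tau)$, so no inner product of any kind makes this example unitary.

\section{From $\N=1$ to extended supersymmetry}
We now look for charges $Q_0=Q,Q_1,\dots,Q_{\N-1}$ in a ghost-free model, with
\be\label{alg}
\{Q_a,Q_b\}=4\delta_{ab}H .
\ee
We allow any odd Hermitian differential operators of order at most two in $(x,\psi)$ which commute with the metric operator. By Section 3, we may take the latter to be $G_0$.

\medskip
\noindent{\bf One additional supercharge}
\medskip

Let $Q'$ be such an operator, with $Q'^2=Q^2$ and $\{Q,Q'\}=0$. It is Hermitian for the Hodge product. Its symbol of second order in $\partial_\mu$ is therefore a Hermitian matrix. The square of this matrix vanishes, because $Q^2$ has no fourth derivatives, so the matrix itself vanishes. Thus
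\be
iQ'=q^\mu\nabla_\mu+W,
\ee
where $q^\mu$ and $W$ are odd matrices commuting with $G_0$.

The operator $q^\mu=i[Q',x^\mu]$ has order at most one, so it has degree at most one in $e$. By \p{swap}, it also has degree at most one in $\iota$. Being odd, it is linear in $e$ and $\iota$. Being Hermitian and commuting with $G_0$, it has the form $q^\mu=I^\mu{}_\nu\gamma^\nu$ with $I$ real.

The second-order terms of $\{Q,Q'\}=0$ say that $I_{\mu\nu}$ is antisymmetric. Those of $Q'^2=Q^2$ say that $I$ is orthogonal. Hence $I^2=-1$. With $t_{\mu\nu\lambda}=\nabla_\mu I_{\nu\lambda}$, the first-order terms of the two equations are
\begin{align}
t_{\alpha\nu\lambda}\gamma^\alpha\gamma^\lambda+\{\gamma_\nu,W\}&=0,\label{e1}\\
I^\mu{}_\alpha t_{\mu\nu\lambda}\gamma^\alpha\gamma^\lambda+I_\nu{}^\sigma\{\gamma_\sigma,W\}&=0.\label{e2}
\end{align}

Take the commutator of \p{e1} with $\gamma_\sigma$ and symmetrize in $\sigma,\nu$. The terms with $W$ add up to $[\{\gamma_\sigma,\gamma_\nu\},W]=0$. What remains is $t_{\sigma\nu\lambda}+t_{\nu\sigma\lambda}=0$, so $t$ is a three-form. Differentiating $I^2=-1$ gives $t(u,Iv,w)=t(u,v,Iw)$. Consequently $I$ can be moved between any two arguments of $t$, and $\tilde t=t(I\cdot,\cdot,\cdot)$ is a three-form as well. Eliminating $W$ from \p{e2} by \p{e1} now gives $2\tilde t_{\alpha\nu\lambda}\gamma^\alpha\gamma^\lambda=0$. Hence $\nabla I=0$, and $(g,I)$ is K\"ahler.

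By \p{e1}, $W$ then anticommutes with all $\gamma_\nu$. It is therefore an odd polynomial in $\eta$, and so anticommutes with $G_0$. It also commutes with $G_0$, so $W=0$ and
\be\label{QI}
Q'=Q_I\equiv-iI^\mu{}_\nu\gamma^\nu\nabla_\mu .
\ee

Only the terms without derivatives are left. Let $\Omega_{\mu\nu}$ be the curvature of $\nabla$. It is the sum of $-iF_{\mu\nu}$ and the Riemann curvature acting on forms. In a frame $v_\alpha$,
\begin{align}
Q^2-Q_I^2&=\tfrac12\gamma^\alpha\gamma^\beta\big[\Omega(Iv_\alpha,Iv_\beta)-\Omega(v_\alpha,v_\beta)\big],\nonumber\\
-\{Q,Q_I\}&=\tfrac12\gamma^\alpha\gamma^\beta\big[\Omega(Iv_\alpha,v_\beta)+\Omega(v_\alpha,Iv_\beta)\big].
\end{align}
The K\"ahler curvature is of type $(1,1)$ and drops out. Both expressions therefore vanish exactly when $F(Iu,Iv)=F(u,v)$.

For two solutions $I$ and $J$, the second-order terms of $\{Q_I,Q_J\}=0$ require $IJ+JI=0$. Conversely, if $I$ and $J$ anticommute, then $(I+J)/\sqrt2$ is again a parallel orthogonal complex structure preserving $F$. Since \p{QI} is linear in $I$, this implies $\{Q_I,Q_J\}=0$. We arrive at the following criterion.

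\medskip
{\it A ghost-free model has $\N$ supersymmetries \p{alg} if and only if $M$ carries $\N-1$ anticommuting parallel orthogonal complex structures $I_a$, with $F$ of type $(1,1)$ for each of them. The additional supercharges are then \p{QI}.}

\medskip
\noindent{\bf Off-shell realization}
\medskip

For each such $I$, define an odd derivation $D_I$ of the superfields, anticommuting with $D$, by
\begin{align}
D_IX^\mu&=I^\mu{}_\nu DX^\nu,\nonumber\\
D_I\Psi_\mu&=\Gamma^\lambda_{\sigma\mu}(D_IX^\sigma)\Psi_\lambda+I^\nu{}_\mu\big(D\Psi_\nu-\Gamma^\lambda_{\sigma\nu}DX^\sigma\,\Psi_\lambda\big).\label{DI}
\end{align}
At $\theta=0$ these are the transformations of $x$ and $\psi$ generated by $Q_I$. The definition is covariant and linear in $I$.

In coordinates holomorphic for $I$, the Christoffel symbols are pure and cancel from \p{DI}. Then $D_I=iD$ on $X^i$ and $\Psi_i$, and $D_I=-iD$ on their conjugates. It follows that $D_I^2=D^2$. Applying this to $(I_a+I_b)/\sqrt2$ as well, we get
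\be
\{D_{I_a},D_{I_b}\}=-4i\delta_{ab}\,\partial_t,\qquad \{D,D_{I_a}\}=0,
\ee
with no use of the equations of motion.

The same coordinates show that the action \p{action} is invariant. On the term $DX^iD\Psi_i$ the derivation $D_I$ acts as $-iD$, and on the conjugate term as $iD$. Since $F$ is closed and of type $(1,1)$, and $g$ is K\"ahler, ${\cal A}$ is locally gauge equivalent to \p{herm}. So $DZ^M{\cal A}_M=D_I{\cal K}+D\Lambda$ for some function $\Lambda$, and its variation is $D(D{\cal K}-D_I\Lambda)$. All these variations contribute total time derivatives to $L$.

\medskip
\noindent{\bf Curved $\N=4$ models}
\medskip

If $I_1$ and $I_2$ satisfy the criterion, one can adjoin $I_3=I_1I_2$. Thus $\N=3$ implies $\N=4$, and {\it the $\N=4$ models are precisely those with $g$ hyperk\"ahler and $F$ of type $(1,1)$ for the whole triple}. In four dimensions the condition says that $F$ has duality opposite to that of the K\"ahler forms. Such an $F$ is non-degenerate wherever it is non-zero.

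To obtain examples, let $k$ be a Killing vector preserving all $I_a$, and identify it with a one-form. Then $\nabla k$ commutes with the $I_a$, so $F=dk$ is admissible. Every Gibbons--Hawking metric \cite{GH} has such a vector:
\be
ds^2=U\,d\vec x^{\,2}+U^{-1}(d\tau+\omega)^2,\qquad d\omega=*dU,\qquad k=U^{-1}(d\tau+\omega).
\ee
The norm of $dk$ is a constant multiple of $|\vec\nabla U|/U^2$. For Taub--NUT space, $U=1+1/(2r)$, this ratio is $2/(1+2r)^2$, which never vanishes. So \p{L2} is a globally regular, ghost-free $\N=4$ super LM on a complete curved manifold.

This does not conflict with the flatness found in \cite{BI}. The multiplets used there transform linearly, whereas \p{DI} is non-linear on a curved space.\footnote{In \p{DI} the triple acts on $\Psi$ by the transposed matrices, which reverses the quaternionic product. This agrees with the finding of \cite{BI} that the odd multiplet must be the mirror of the even one.}

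\medskip
\noindent{\bf Models with $\N\geq5$}
\medskip

Suppose there are four structures $I_1,\dots,I_4$. The product $P=I_1I_2I_3$ is a parallel symmetric involution which anticommutes with $I_4$. Its eigenbundles $T_\pm$ are therefore parallel and orthogonal, and $I_4$ exchanges them.

The curvature operators $R(u,v)$ preserve $T_\pm$. By the pair symmetry of the Riemann tensor, $R(T_+,T_-)=0$. For $u,v\in T_+$, the first Bianchi identity then shows that $R(u,v)$ annihilates $T_-$. It commutes with $I_4$, so it annihilates $T_+$ too. The same holds for $u,v\in T_-$, and thus $g$ is flat.

Likewise, each two-form $\nabla_wF$ is invariant under $P$ and $I_4$, and so has no mixed components. For $w\in T_-$, the equation $dF=0$ then shows that $\nabla_wF$ vanishes on $T_+$. By $I_4$ invariance it vanishes on $T_-$ as well. The same holds for $w\in T_+$, and thus $\nabla F=0$.

Finally, suppose that $F$ is non-degenerate at some point, and regard it there as an antisymmetric matrix. Then $J=F(-F^2)^{-1/2}$ is a complex structure commuting with all $I_a$. The tangent space $\mathbb{C}^n$ becomes a module over the complex Clifford algebra with $\N-1$ generators. Hence $2^{\lfloor(\N-1)/2\rfloor}$ divides $n$. Conversely, when it does, take $F$ proportional to the K\"ahler form of $\mathbb{C}^n$, and let the $I_a$ be $i$ times Hermitian $n\times n$ Dirac matrices. They satisfy the criterion. This completes the classification:

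\medskip
{\it For $\N\geq5$ the metric is flat and $F$ is parallel. If $F$ is non-degenerate somewhere and $n$ is $2^\nu$ times an odd number, then $\N\leq2\nu+2$. This bound is attained, off shell, for every $n$.}
\medskip

For example, $\N=6$ first occurs on $\mathbb{R}^8$, and $\N=8$ on $\mathbb{R}^{16}$.

\section{Odd super-isometries}
In this Section $F$ is non-degenerate. An odd super-isometry is an odd vector field $s$ on the target which changes \p{L2} by a total derivative. We write $\simeq$ for equality up to total derivatives.

\medskip
\noindent{\bf A construction in any dimension}
\medskip

Let $k$ be a Killing vector and let $F=dk$, that is, $F_{\mu\nu}=2\nabla_\mu k_\nu$. Put
\be\label{s}
sx^\mu=\psi^\mu,\qquad s\psi^\mu=-ik^\mu .
\ee
The Killing equation implies $\nabla_\sigma F_{\mu\nu}=2R_{\lambda\sigma\mu\nu}k^\lambda$. Using this and the second Bianchi identity, one finds at the origin of normal coordinates
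\be
s(\nabla\psi_\mu)=\tfrac i2B_{\mu\nu}\dot x^\nu,\qquad sB_{\mu\nu}=\psi^\sigma\nabla_\sigma F_{\mu\nu}-2R_{\lambda\sigma\mu\nu}k^\lambda\psi^\sigma=0 .
\ee
The first two terms of \p{L2} therefore vary by $\dot x^\mu\nabla\psi_\mu$ and $-\dot x^\mu\nabla\psi_\mu$, which cancel. The first Bianchi identity gives $B_{\mu\nu}\psi^\mu=F_{\mu\nu}\psi^\mu$, so the last two terms vary by
\begin{align}
s(A_\mu\dot x^\mu)&\simeq F_{\mu\nu}\psi^\mu\dot x^\nu,\nonumber\\
s(i\nabla\psi_\mu\,\psi^\mu)&=-\tfrac12F_{\mu\nu}\psi^\mu\dot x^\nu-k^\mu\nabla\psi_\mu\simeq-F_{\mu\nu}\psi^\mu\dot x^\nu .
\end{align}
These cancel too. Hence \p{s} is a super-isometry. Its square is $-i{\cal L}_k$, where ${\cal L}_k$ is the Lie derivative.

With extended supersymmetry, let $u=u_0+\sum u_aI_a$ be a constant combination of unit norm. It is parallel and orthogonal, and commutes with $F$ and with the curvature. So $\psi\to u\psi$ is a symmetry of \p{L2}. Conjugating $s$ by these rotations gives $\N$ independent odd super-isometries, with $sx=u\psi$. The Taub--NUT model thus has four of them.

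The symmetry \p{s} survives quantization. In the gauge $A=k$, eq.~\p{Qfinal} splits as
\be
iQ=\Sigma+\Sigma',\qquad \Sigma=-d^*-ik\wedge,\qquad \Sigma'=d-i\iota_k,
\ee
where $\Sigma$ is a first-order operator in $(x,\psi)$ with leading part $s$. As in \cite{W}, $\Sigma^2=\Sigma'^2=-i{\cal L}_k$. Hence $\Sigma$ commutes with ${\cal L}_k$ and with $\{\Sigma,\Sigma'\}$, and therefore with $H$.

\medskip
\noindent{\bf All solutions on a surface}
\medskip

Let $n=1$ and work on a simply connected coordinate domain. Locally these are exactly the models of \cite{BCIM}. The most general odd vector field is
\be
sx^\mu=u^\mu{}_\alpha(x)\psi^\alpha,\qquad s\psi^\mu=-i\varepsilon^\mu(x)+\beta^\mu(x)\psi^1\psi^2 .
\ee
Put $Y_{\mu\alpha}=\nabla_\mu\varepsilon_\alpha$. The part of $sL$ linear in the odd fields is, up to a total derivative,
\be
\nabla_\nu u_{\mu\alpha}\,\dot x^\mu\dot x^\nu\psi^\alpha+(u-2YF^{-1})_{\mu\alpha}\,\dot x^\mu\nabla\psi^\alpha+(2Y-Fu)_{\mu\alpha}\,\dot x^\mu\psi^\alpha .
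\ee
It contains no term $f_\alpha(x)\dot\psi^\alpha$, so it is a total derivative only if it vanishes. This requires
\be\label{kill}
\nabla_{(\nu}u_{\mu)\alpha}=0,\qquad 2Y=Fu=uF .
\ee

These equations are real and linear, so we may take $u$ and $\varepsilon$ real. On a surface $F$ is a non-zero multiple of $I$, so $uF=Fu$ gives $u=u_0(x)+u_1(x)I$. Contract the first equation with $\xi^\nu\xi^\mu$. The vectors $\xi$ and $I\xi$ are independent, so $u_0$ and $u_1$ are constant. There are three cases.
\begin{itemize}
\item If $u\neq0$, it is parallel and invertible, and $k=\varepsilon u^{-1}$ obeys $2\nabla_\mu k_\nu=F_{\mu\nu}$. So $k$ is a Killing vector with $dk=F$. The construction above realizes these solutions.
\item If $u=0$ and $\varepsilon\neq0$, then $\varepsilon$ is parallel and the surface is flat. Constant shifts of $\psi$ are then symmetries of \p{L2} for any $F$.
\item If $u=\varepsilon=0$, the part of $sL$ linear in velocities is $-2i\beta_\mu\psi^1\psi^2\dot\psi^\mu$. There are no functions cubic in $\psi$, so this is a total derivative only for $\beta=0$. Hence $u$ and $\varepsilon$ determine $s$.
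\end{itemize}

It remains to express the first case through the potentials $K$ and $V$ of \p{herm}. Both $k$ and $A=i(\partial-\bar\partial)K$ are divergence-free, and $dk=dA$. They therefore differ by the gradient of a harmonic function, which a K\"ahler transformation of $K$ removes. A divergence-free vector on a surface is Killing exactly when $k^z$ is holomorphic, and now $k^z=-iVK_{\bar z}$. This answers the first question of \cite{BCIM}:

\medskip
{\it The model with potentials $K,V$ and $K_{z\bar z}\neq0$ has an odd super-isometry if and only if its metric is flat or, in some K\"ahler gauge,
\be\label{cond}
\partial_{\bar z}\big(VK_{\bar z}\big)=0 .
\ee
Each condition contributes exactly two real odd generators. Both hold only for the superplane model.}
\medskip

The last assertion follows because $dk$ is constant for a Killing vector of the plane. Equation \p{cond} is solved by an arbitrary function $K(z\bar z)$ together with $V=c/K'$, wherever $V>0$ and $K_{z\bar z}\neq0$. A complete curved example is the cigar, $V=1+z\bar z$ and $K=c\ln(1+z\bar z)$. The monopole on $\CP^1$ is not a solution, since local Killing vectors of the round sphere extend globally and $dk$ then has zero flux.

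\section{K\"ahler models and $\CP^n$}
On a K\"ahler manifold, $H$ can be identified by a standard property of Clifford algebras \cite{Mich} (see \cite{IS} for its role in ordinary supersymmetric mechanics). The bundle of complex forms is the Clifford bundle, and $\gamma^\mu$ acts on it by left multiplication. The Clifford algebra acts irreducibly on $\Lambda^{0,\bullet}$. This gives a parallel isomorphism
\be
\Lambda T^*_{\mathbb C}M\cong{\rm End}\,\Lambda^{0,\bullet}\cong\Lambda^{0,\bullet}\otimes\Lambda^{\bullet,0},
\ee
under which $\gamma^\mu$ acts on the first factor only. So \p{Qfinal} becomes the Dirac operator of $\Lambda^{0,\bullet}$ twisted by $\Lambda^{\bullet,0}\otimes E$, which on a K\"ahler manifold is $\sqrt2(\bar\partial+\bar\partial^*)$. Therefore
\be\label{dolb}
H\cong\bigoplus_{p,q=0}^n\big(\bar\partial\bar\partial^*+\bar\partial^*\bar\partial\big)\Big|_{\Omega^{p,q}(M,E)} .
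\ee
For compact $M$ the space of ground states is $\bigoplus_{p,q}H^q(M,\Omega^p\otimes E)$. Each value of $p$ gives a separate supersymmetric system. The two multiplets of \cite{BCIM} are the cases $p=0,1$ for $n=1$.

Now take $M=\CP^n$, with
\be
g_{i\bar\jmath}=\partial_i\partial_{\bar\jmath}\ln(1+z\cdot\bar z),\qquad K=-\tfrac m2\ln(1+z\cdot\bar z),\qquad m\in\mathbb{Z},
\ee
so that $E={\cal O}(m)$. The spectrum of \p{dolb} follows by harmonic analysis. The case $m=0$ was treated in \cite{IT}, and the sector $p=0$ in \cite{BS}.

\medskip
\noindent{\bf Landau levels}
\medskip

We label homogeneous bundles by highest weights of $U(1)\times U(n)$, with ${\cal O}(1)=(1|0^n)$ and $\Lambda^{1,0}=(-1|1,0^{n-1})$. Then $\Lambda^{p,0}\otimes E$ has weight $\mu=(m-p\,|\,1^p,0^{n-p})$, and $\Lambda^{0,q}$ has weight $(q\,|\,0^{n-q},(-1)^q)$. By Pieri's rule, their product is the sum of the bundles $(m-p+q\,|\,w)$ with
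\be\label{w}
w=\big(1^{p-j},0^{\,n-p-q+2j},(-1)^{q-j}\big),\qquad \max(0,p+q-n)\leq j\leq\min(p,q).
\ee
We now apply Frobenius reciprocity and the branching rule from $U(n+1)$ to $U(n)$. The sections of such a bundle contain, once each, the $U(n+1)$ representations whose integer highest weights $\lambda$ satisfy
\be\label{inter}
\lambda_0\geq w_1\geq\lambda_1\geq\dots\geq w_n\geq\lambda_n,\qquad \textstyle\sum_i\lambda_i=m .
\ee

On a compact Hermitian symmetric space, Parthasarathy's formula \cite{Par} gives the Dolbeault Laplacian with values in an irreducible bundle of weight $\mu$. On the representation $\lambda$ it equals $c\,(|\lambda+\varrho|^2-|\mu+\varrho|^2)$, where $\varrho$ is half the sum of the positive roots and $c$ depends only on the scale of the metric. Here $\varrho_i=\frac n2-i$.

To fix $c$, take $m=p=q=0$ and the function $(1+z\cdot\bar z)^{-1}-(n+1)^{-1}$, which belongs to $\lambda=(1,0,\dots,0,-1)$. Evaluating $-g^{i\bar\jmath}\partial_i\partial_{\bar\jmath}$ on it at $z=0$ gives the eigenvalue $n+1$, so $c=\frac12$. The complete spectrum is thus
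\be\label{spec}
{\cal E}_{p,\lambda}=\frac12\Big[\sum_{i=0}^n\lambda_i(\lambda_i+n-2i)-m(m+n-2p)\Big].
\ee
There is one multiplet for each $(p,q,j,\lambda)$ allowed by \p{w} and \p{inter}, and its dimension is $\prod_{i<l}(\lambda_i-\lambda_l+l-i)/(l-i)$.

For $n=1$ and $m=2N\geq0$, the weights $\lambda=(m+\ell,-\ell)$ at $p=0$ give $\ell(\ell+2N+1)$. The weights $\lambda=(m-1+\ell,1-\ell)$ at $p=1$ give $\ell(\ell+2N-1)$. These are the two sequences of \cite{BCIM}.

\medskip
\noindent{\bf Ground states}
\medskip

The groups $H^q(\CP^n,\Omega^p(m))$ were computed by Bott \cite{Bott}. For $m=0$ they give $n+1$ singlets, one for each $p=q$. For $m>0$ they vanish unless $q=0$ and $p\leq\min(n,m-1)$. For each such $p$ the ground states form the multiplet
\be
\lambda=(m-p,1^p,0^{n-p}),\qquad \dim=\binom{m+n-p}{m}\binom{m-1}{p},
\ee
on which \p{spec} indeed vanishes. By \p{index}, the Witten index is $n+1$ for every $m$.

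\section{Summary and outlook}
A supercharge quadratic in the covariant momenta makes the target of a super LM an odd cotangent bundle, but leaves the gauge field on it arbitrary. Positivity reduces this freedom to a metric and a magnetic field on the body, and the Lagrangian is then \p{L2}. Additional supersymmetries correspond to parallel complex structures preserving $F$. This gives the K\"ahler, hyperk\"ahler and flat families, all realized off shell. The models of \cite{BCIM} are the two-dimensional members of the first family, and we have found all their odd super-isometries.

The classification concerns metric operators without derivatives along $M$, the kind used in \cite{CIMT,BCIM}. The torus example of Section 3 shows that some excluded models admit no positive product at all. We have not decided whether a differential or non-local metric operator could rescue others. It also remains open to list all odd super-isometries for $n>1$, where Section 5 gives only a sufficient condition.

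\end{document}
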